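\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\lct}{lct}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{quest}[subsection]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}

\title[The threshold--degree inequality]{Singularities of rational maps: the threshold--degree inequality in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
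Birkar proved that a rational map from a klt surface to projective space satisfies $\delta\lambda\le 2$ at each point of indeterminacy, where $\delta$ is the normalised graph fibre degree and $\lambda$ is the generalised lc threshold. We find the optimal form of this inequality for lc pairs of any dimension $d$, by determining the largest value of $\lambda$ for every $d$, every $\delta$ and every fibre dimension $r$. At an isolated point of indeterminacy the answer is
$$
\delta(\lambda-d+2)\le 2 .
$$
Whenever $\lambda>0$, we show that each component $F$ of the fibre is covered by rational curves of degree at most $(\dim F+1)/\lambda$, which is again sharp. We also compute the supremum of $\delta(\lambda-r+1)$ on smooth varieties for all $d$ and $r$, and give optimal threshold criteria for very ampleness and linear type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

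%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

The ground field $k$ is algebraically closed of characteristic zero.

Following Birkar \cite{Birkar-maps}, a rational map $f\colon X\bir\PP^n$ is called \emph{singular} at a closed point $x$ if it is not defined there. He measures such a singularity by a degree $\delta_x(f)$ and a threshold $\lambda_x(f)$, and proves that
$$
\delta_x(f)\lambda_x(f)\le 2
$$
when $X$ is a klt surface \cite[Theorem 8.2]{Birkar-maps}. In higher dimension this product is unbounded. For example, the map $(x_1:x_2^m:x_3^m)$ on $\A^3$ has degree $m$ and threshold $1+2/m$. In this paper we determine the inequality which takes its place.

\medskip
{\textbf{\sffamily{Main objects and invariants.}}}
Let $X$ be a normal variety of dimension $d$ and let $f$ be singular at $x$. Write
$$
p\colon Y\to X,\qquad q\colon Y\to\PP^n
$$
for the normalisation of the graph of $f$, denoted $Y^\nu$ in \cite{Birkar-maps}. Let $H$ be a general hyperplane and put $L=q^*H$. Degrees of subschemes of fibres of $p$ are always taken with respect to $L$. If $Y_x$ is the scheme-theoretic fibre, we put
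$$
r=\dim Y_x,\qquad \delta=\delta_x(f)=L^r\cdot[Y_x].
$$
Thus $1\le r\le d-1$.

Suppose that $(X,B)$ is an lc pair with rational boundary and that $f^*H=p_*L$ is $\Q$-Cartier. Regard $(X,B+tf^*H)$ as a generalised pair with nef part $tL$, and put
$$
\lambda=\lambda_x(f,B)=\sup\{t\ge0\mid (X,B+tf^*H)\text{ is generalised lc near }x\}.
$$
For $B=0$ this is $\lambda_x(f)$. If $x$ is an isolated singular point of $f$, the $\Q$-Cartier assumption forces $r=d-1$.

\medskip
{\textbf{\sffamily{Main results.}}}
We keep this notation.

\medskip
\noindent\emph{The threshold--degree inequality.}
Our main result, Theorem \ref{t-main}, is
$$
\lambda\le
\begin{cases}
r-1+\dfrac{2}{\delta} & \text{if } r=d-1 \text{ or } \delta\le2,\\[6pt]
r & \text{if } r\le d-2 \text{ and } \delta\ge3.
\end{cases}
$$
Equality is attained for every triple $(d,r,\delta)$. The case $d=2$, $B=0$ is Birkar's inequality. When $r=d-1$ we also prove the sharp bound
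$$
\delta(\lambda^\epsilon-d+2)\le2-\epsilon
$$
for the generalised $\epsilon$-lc threshold $\lambda^\epsilon$, $0\le\epsilon\le1$.

If $f$ is given by generators of an $m_x$-primary ideal $I$, then $\delta$ is the mixed multiplicity $e_{d-1}(I)=e(I,\dots,I,m_x)$. So on any lc germ of dimension $d\ge2$ we obtain
$$
\lct_x(I)\le d-2+\frac{2}{e_{d-1}(I)}.
$$

\medskip
\noindent\emph{Components of the fibre.}
By the sharpness statement, a small positive threshold does not bound $\delta$ when $d\ge3$. It does bound the degree of curves covering the fibre. If $\lambda>0$ and $F$ is any irreducible component of $Y_x$, then every point of $F$ lies on a rational curve $C\subset F$ with
$$
\lambda\deg C\le\dim F+1.
$$
Moreover,
$$
(\lambda-\dim F+1)\deg F\le2 .
$$
Both bounds are sharp, and neither needs an assumption on $r$ (Theorem \ref{t-curves}).

\medskip
\noindent\emph{Smooth varieties.}
For smooth $X$ and $B=0$, Theorem \ref{t-smooth} gives the best constant for each $d$ and $r$:
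$$
\sup\ \delta(\lambda-r+1)=
\begin{cases}
2 & \text{if } r=d-1,\\
3 & \text{if } r=d-2=1,\\
4 & \text{if } r=d-2\ge2,\\
+\infty & \text{if } r\le d-3.
\end{cases}
$$

\medskip
\noindent\emph{Linear type maps.}
The map $f$ is \emph{linear type} at $x$ if $(Y_x,L|_{Y_x})\simeq(\PP^r,\OO(1))$. We show that $\lambda>r$ implies linear type. If $\lambda>r-1$, then $L$ is very ample over a neighbourhood of $x$, and linear type is equivalent to $\delta=1$ (Theorem \ref{t-linear}). Neither range can be enlarged. For rational surface singularities the last equivalence is \cite[Theorem 10.9]{Birkar-maps}.

\medskip
{\textbf{\sffamily{Methods and earlier work.}}}
The main inequality is proved by restricting $f$ repeatedly to $f^*H$. Birkar suggests such an adjunction in \cite[\S11]{Birkar-maps}, and our last step, on a surface, is a refinement of his intersection argument. Slicing by members of a relatively ample system is the horizontal slicing of Andreatta and Wi\'sniewski \cite{AW}. Andreatta and Tasin \cite{AT} used it to study contractions of terminal varieties with nef value greater than $d-2$. In our setting $Y$ need not be lc, and the crepant boundary on $Y$ need not be effective, so we work on a resolution.

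The closest result in higher dimension that we know of concerns $I=m_x$. For a klt germ, Han \cite[Theorem 1.6]{Han} proves $2\overline e_1(m_x)\le(d-\lct_x(m_x))\,e(m_x)$, where $\overline e_1$ is the first normal Hilbert coefficient. With Northcott's inequality $\overline e_1\ge e-1$, this gives our inequality for that ideal. The inequalities of \cite{dFEM,DP} for ideals on smooth varieties go in the opposite direction: they bound the threshold from below.

For klt $X$, the components of $Y_x$ are uniruled by Hacon and McKernan \cite{HM}. Our contribution is the degree bound. We deduce it, by an MMP, from the sharp form of Kawamata's length estimate \cite{Kawamata} due to Fujino, Jovinelly, Lehmann and Riedl \cite{FJLR}.

\medskip
{\textbf{\sffamily{Structure of the paper.}}}
Section 2 fixes notation and lists the results we quote. Section 3 proves adjunction. Section 4 proves the main inequality and its sharpness. Section 5 treats rational curves, Section 6 smooth varieties, and Section 7 linear type maps. Section 8 records what remains open.

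%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}

We use the terminology of \cite{KM}. All divisors have rational coefficients and all resolutions are projective. We shrink $X$ around $x$ whenever convenient.

\subsection{The normalised graph and its hyperplane sections}\label{ss-graph}

Let $f\colon X\bir\PP^n$ be a rational map from a normal variety, and let $Z\subset X$ be its indeterminacy locus. The normalised graph $Y$ is characterised as the normal variety, projective and birational over $X$, on which $f$ induces a finite morphism to $X\times\PP^n$. So $L$ is free and ample over $X$. By Zariski's main theorem, $Z$ is the set of points over which $p$ has positive-dimensional fibres. At a point outside $Z$ we have $r=0$ and $\delta=1$.

Let $x\in Z$, let $H$ be general, and put $T=q^*H$ and $S=p(T)=f^*H$. By Bertini's theorem $T$ is normal, and none of its components lies in $p^{-1}Z$. Moreover $T$ contains no associated point of $Y_x$, so the Hilbert polynomial of $T_x=Y_x\cap T$ is the first difference of that of $Y_x$. This gives the following facts.
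\begin{enumerate}
\item[(a)] $T_x$ has dimension $r-1$ and degree $\delta_x(f)$.
\item[(b)] If $S$ is normal and irreducible, then $T$ is the normalised graph of $f|_S$.
\item[(c)] If $r=1$, then $T\to S$ is the normalisation near $x$, and $\delta_x(f)$ is the length of its fibre over $x$.
\end{enumerate}

\subsection{Thresholds and admissible numbers}

Let $\phi\colon W\to X$ be a resolution which factors through $Y$. We write $L_W$ for the pullback of $L$. By a \emph{general member} of $L_W$ we mean the pullback of a general hyperplane.

Suppose that $(X,B)$ is $\epsilon$-lc, where $0\le\epsilon\le1$, and that $f^*H$ is $\Q$-Cartier. Take $\phi$ to be a log resolution of $(X,B)$ and write
$$
K_W+B_W=\phi^*(K_X+B),\qquad \phi^*f^*H=L_W+E_f .
$$
The divisor $E_f$ is effective and exceptional. The \emph{generalised $\epsilon$-lc threshold} $\lambda^\epsilon_x(f,B)$ is the supremum of the $t\ge0$ such that the coefficients of $B_W+tE_f$ are at most $1-\epsilon$ over a neighbourhood of $x$. For $\epsilon=0$ it is $\lambda_x(f,B)$. If $f$ is given by generators of an ideal $I$ whose zero set has codimension at least two, then $I\OO_W=\OO_W(-E_f)$, and so $\lambda_x(f)=\lct_x(I)$.

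The $\Q$-Cartier property of $f^*H$ can be lost when $f$ is restricted to a divisor. For this reason we use the following notion. A \emph{stratum} of a reduced simple normal crossing (snc) divisor is an irreducible component of an intersection of some of its components.

\begin{defn}\label{d-adm}
Let $X$ be normal and $0\le\epsilon\le1$. A rational number $t\ge0$ is \emph{$\epsilon$-admissible} for $f$ at $x$ if, after shrinking $X$, there are a resolution $\phi\colon W\to X$ factoring through $Y$ and a divisor $\Delta$ on $W$ with snc support such that
\begin{enumerate}
\item $K_W+\Delta+tL_W\sim_\Q0/X$;
\item $\phi_*\Delta\ge0$, and the coefficients of $\Delta$ are at most $1-\epsilon$;
\item no stratum of $\Delta^{=1}$ is mapped into $Z$.
\end{enumerate}
\emph{Admissible} means $0$-admissible.
\end{defn}

\begin{lem}\label{l-adm}
Assume that $(X,B)$ is $\epsilon$-lc and $f^*H$ is $\Q$-Cartier. Then every rational number $t$ with $0\le t<\lambda_x^\epsilon(f,B)$ is $\epsilon$-admissible for $f$ at $x$.
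\end{lem}

\begin{proof}
Shrink $X$ so that the coefficients of $B_W+t'E_f$ are at most $1-\epsilon$ for some $t'>t$. Then $\Delta=B_W+tE_f$ satisfies (1) and (2), and $\Delta^{=1}$ has no common component with $E_f$. By the snc condition, no stratum of $\Delta^{=1}$ lies in $\Supp E_f$.

Since $-E_f\equiv L_W$ is nef over $X$, a fibre of $\phi$ is either contained in $\Supp E_f$ or disjoint from it \cite[Lemma 3.39]{KM}. In the second case $L_W$ is numerically trivial on the fibre, which therefore does not lie over $Z$. Hence $\phi^{-1}Z\subset\Supp E_f$, and (3) follows.
\end{proof}

\subsection{Results from the minimal model program}\label{ss-quoted}

We will use the following statements. Those proved over $\mathbb C$ hold over $k$ by the Lefschetz principle.

\smallskip
\noindent\emph{Torsion-freeness} (Ambro, Fujino; \cite[Theorem 6.3(i)]{Fujino}). Let $\phi\colon W\to X$ be projective with $W$ smooth, and let $\Theta$ be a divisor with snc support and coefficients in $[0,1]$. Let $G$ be a Cartier divisor such that $G-(K_W+\Theta)$ is semi-ample over $X$. Then the support of any non-zero local section of $R^i\phi_*\OO_W(G)$ contains the image of $W$ or of a stratum of $\Theta^{=1}$.

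\smallskip
\noindent\emph{Negativity} (Shokurov; \cite[Lemma 3.3]{Birkar-flips}). Let $A>0$ be an exceptional divisor on a resolution $\phi\colon W\to X$. Then $A$ has a component in which the curves $C$ contracted by $\phi$ with $A\cdot C<0$ are Zariski dense.

\smallskip
\noindent\emph{Termination} (\cite[Theorems 1.8 and 1.1]{Birkar-flips}). Let $(W,\Theta)$ be $\Q$-factorial dlt, and projective and birational over a normal variety $X$. The $(K_W+\Theta)$-MMP over $X$ with scaling of an ample divisor terminates in each of the following cases.
\begin{itemize}
\item $K_W+\Theta\sim_\Q E/X$ with $E\ge0$ exceptional. In this case the MMP contracts $E$.
\item $K_W+\Theta+D\sim_\Q0/X$ for some $D\ge0$ with $(W,\Theta+D)$ lc.
\end{itemize}

\smallskip
\noindent\emph{Lengths} (\cite[Theorem 2.1]{FJLR}). Let $(W,\Theta)$ be lc and let $c\colon W\to V$ be projective with $-(K_W+\Theta)$ ample over $V$. Then every positive-dimensional irreducible component $G$ of a closed fibre of $c$ is covered by rational curves $C$ with
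$$
-(K_W+\Theta)\cdot C\le\dim G+1 .
$$

\smallskip
On a polarised projective variety, the union of the rational curves of degree at most a given number is closed. So in the last statement such a curve passes through every point of $G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Adjunction for rational maps}

In this section $f\colon X\bir\PP^n$ is a rational map from a normal variety. The fibre degree is preserved by restriction to $f^*H$ provided that $f^*H$ is normal. We obtain normality from a vanishing statement on $Y$.

\subsection{Vanishing on the normalised graph}

No assumption on the singularities of $Y$ is needed here.

\begin{lem}\label{l-van}
Let $t$ be admissible for $f$ at $x$, and let $m$ be an integer with $0\le m\le t$. Then $R^1p_*\OO_Y(-mL)=0$ near $x$.
\end{lem}

\begin{proof}
Take $W,\Delta$ as in Definition \ref{d-adm} and put $A=\lceil-\Delta^{<1}\rceil$. Then $A$ is effective and exceptional over $X$. The divisor $\Theta=\Delta+A$ has coefficients in $[0,1]$, and $\Theta^{=1}=\Delta^{=1}$. We have
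$$
A-mL_W-(K_W+\Theta)\sim_\Q(t-m)L_W/X .
$$
By torsion-freeness and condition (3), the sheaf $R^1\phi_*\OO_W(A-mL_W)$ has no non-zero local section supported in $Z$.

We claim that $\phi_*\OO_{A'}(A'-mL_W)=0$ for every effective exceptional integral divisor $A'$. If $A'\ne0$, negativity gives a component $E$ in which the contracted curves $C$ with $A'\cdot C<0$ are dense. As $L_W$ is nef, we get $\phi_*\OO_E(A'-mL_W)=0$. The claim follows by induction on the sum of the coefficients of $A'$, using the sequence
$$
0\to\OO_{A'-E}(A'-E)\to\OO_{A'}(A')\to\OO_E(A')\to0
$$
twisted by $-mL_W$.

The Leray spectral sequence and the claim for $A'=A$ now give injections
$$
R^1p_*\OO_Y(-mL)\hookrightarrow R^1\phi_*\OO_W(-mL_W)\hookrightarrow R^1\phi_*\OO_W(A-mL_W).
$$
The first sheaf is supported in $Z$, so it is zero.
\end{proof}

\subsection{Restriction to a general hyperplane pullback}

Restriction lowers the dimension, the fibre dimension and the admissible number by one each, and it keeps the degree.

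\begin{prop}[Adjunction]\label{p-adj}
Assume that $f$ is singular at $x$ and that $t\ge1$ is $\epsilon$-admissible for $f$ at $x$. Let $H$ be a general hyperplane. Then, after shrinking $X$:
\begin{enumerate}
\item $S=f^*H$ is a normal variety containing $x$, and $T=q^*H$ is the normalised graph of $f|_S$;
\item $\dim T_x=\dim Y_x-1$ and $\delta_x(f|_S)=\delta_x(f)$;
\item $t-1$ is $\epsilon$-admissible for $f|_S$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l-van} with $m=1$, the map $\OO_X\to p_*\OO_T$ is surjective. Hence $p_*\OO_T=\OO_S$. Since $T$ is normal, so is $S$. It contains $x$ because $T$ meets $Y_x$, and after shrinking $X$ it is irreducible. Statements (1) and (2) now follow from \ref{ss-graph}.

Take $W,\Delta$ as in Definition \ref{d-adm}, and let $D\subset W$ be the pullback of $H$. Then $D+\Supp\Delta$ is snc, and $D\to S$ is a resolution factoring through $T$. The divisor $\Delta_D=\Delta|_D$ has snc support and coefficients at most $1-\epsilon$, and
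$$
K_D+\Delta_D+(t-1)L_W|_D\sim_\Q0/S .
$$
A stratum of $\Delta_D^{=1}$ is a component of $\Sigma\cap D$ for some stratum $\Sigma$ of $\Delta^{=1}$. Since $\Sigma\not\subset\phi^{-1}Z$ and $D$ is general in a free system, this component does not lie in $\phi^{-1}Z$. The indeterminacy locus of $f|_S$ is contained in $Z$, so condition (3) of the definition holds.

It remains to show that the pushdown of $\Delta_D$ to $S$ is effective. Let $D'$ be another general member of $L_W$, and put $\Gamma=\phi_*(\Delta+(t-1)D')\ge0$. Then $K_X+S+\Gamma$ is $\Q$-Cartier and
$$
K_W+D+\Delta+(t-1)D'=\phi^*(K_X+S+\Gamma).
$$
So the pushdown of $\Delta_D+(t-1)D'|_D$ is the different $\operatorname{Diff}_S(\Gamma)$, which is effective \cite[\S4.1]{Kollar}. As $D'|_D$ and $\Delta_D$ have no common component, the pushdown of $\Delta_D$ is effective too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The threshold--degree inequality in arbitrary dimension}

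\subsection{Surfaces}

The next lemma adapts the proof of \cite[Theorem 8.2]{Birkar-maps}. We allow a boundary, keep track of $\epsilon$, and do not assume that the singularity is rational.

\begin{lem}\label{l-surf}
Let $x$ be a closed point of a normal surface $X$, and let $\phi\colon W\to X$ be a resolution with $m_x\OO_W=\OO_W(-N)$. Let $\Delta$ be a divisor on $W$ with $\phi_*\Delta\ge0$ and with coefficients at most $1-\epsilon$, where $0\le\epsilon\le1$. Then
$$
-(K_W+\Delta)\cdot N\le2\chi(\OO_N)-\epsilon
\qquad\text{and}\qquad
\chi(\OO_N)\le1 .
$$
\end{lem}

\begin{proof}
We may assume that $X$ is affine and that $\phi$ is an isomorphism away from $x$. Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ is exceptional and $\Delta''\ge0$ has no exceptional component. By Riemann--Roch,
$$
-(K_W+\Delta)\cdot N=2\chi(\OO_N)+(N-\Delta')\cdot N-\Delta''\cdot N .
$$
Here $\Delta''\cdot N\ge0$. Every exceptional curve $E$ has coefficient at least $\epsilon$ in $N-\Delta'$, and $E\cdot N\le0$ because $\OO_W(-N)$ is globally generated. Since $N^2<0$, some $E$ has $E\cdot N\le-1$. Thus $(N-\Delta')\cdot N\le-\epsilon$, which proves the first inequality.

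Since $\phi_*\OO_W(-N)=m_x$, the ideal sequence of $N$ gives
$$
\chi(\OO_N)=1+h^1(\OO_W(-N))-h^1(\OO_W).
$$
The zero divisor of a general section of $\OO_W(-N)$ contains no exceptional curve, so it is affine. Hence multiplication by this section maps $H^1(\OO_W)$ onto $H^1(\OO_W(-N))$, and $\chi(\OO_N)\le1$.
\end{proof}

\subsection{The inequality}

We now combine this lemma with adjunction.

\begin{thm}[Optimal threshold--degree inequality]\label{t-main}
Let $(X,B)$ be an lc pair of dimension $d$. Let $f\colon X\bir\PP^n$ be a rational map which is singular at a closed point $x$, and assume that $f^*H$ is $\Q$-Cartier near $x$. Put $r=\dim Y_x$, $\delta=\delta_x(f)$ and $\lambda=\lambda_x(f,B)$.
\begin{enumerate}
\item If $r=d-1$ or $\delta\le2$, then $\delta(\lambda-r+1)\le2$.
\item If $r\le d-2$ and $\delta\ge3$, then $\lambda\le r$.
\item If $r=d-1$ and $(X,B)$ is $\epsilon$-lc, where $0\le\epsilon\le1$, then
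$$
\delta\,\bigl(\lambda_x^\epsilon(f,B)-d+2\bigr)\le2-\epsilon .
$$
\end{enumerate}
In each statement, equality is attained with $B=0$ for all permitted values of $d,r,\delta,\epsilon$. One can take $X=\A^d$ in \textup{(1)} and \textup{(3)}, and a Gorenstein canonical toric variety in \textup{(2)}.
\end{thm}

\begin{proof}
We prove the inequalities here. Equality is shown in Examples \ref{e-diag} and \ref{e-polygon}.

We begin with (3). We may assume that $\lambda_x^\epsilon(f,B)>d-2$. Pick a rational number $t$ with $d-2<t<\lambda_x^\epsilon(f,B)$. It is $\epsilon$-admissible by Lemma \ref{l-adm}. Applying Proposition \ref{p-adj} $d-2$ times gives a map from a normal surface whose fibre over $x$ has dimension one and degree $\delta$, and for which $s=t-d+2$ is $\epsilon$-admissible.

Let $W,\Delta$ be as in Definition \ref{d-adm} for this map. Blow up points of $W$ until $m_x\OO_W=\OO_W(-N)$ is invertible, and replace $\Delta$ by its crepant pullback. Its coefficients are still at most $1-\epsilon$. The pushdown of $N$ to the normalised graph is the cycle of the fibre, so $L_W\cdot N=\delta$. By Lemma \ref{l-surf},
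$$
s\delta=-(K_W+\Delta)\cdot N\le2-\epsilon .
$$
Letting $t$ tend to $\lambda_x^\epsilon(f,B)$ proves (3). The case $\epsilon=0$ is (1) for $r=d-1$.

Now let $r$ be arbitrary, and suppose that $\lambda>r$. Then $r$ is admissible, so Proposition \ref{p-adj} can be applied $r$ times. The result is a map from a normal variety whose fibre over $x$ has dimension zero and degree $\delta$. Such a map is regular at $x$, so $\delta=1$. Thus
\begin{equation}\label{eq-deg-one}
\lambda>r\quad\Longrightarrow\quad\delta=1 .
\end{equation}
This proves (2), and also (1) for $\delta=2$.

For $\delta=1$ we must show that $\lambda\le r+1$. Otherwise, after $r-1$ restrictions we obtain a map with $r=1$ for which $2$ is admissible. For this map $R^1p_*\OO_Y(-2L)=0$ by Lemma \ref{l-van}. The fibres of $p$ near $x$ have dimension at most one, so $R^1p_*$ is right exact. Hence $H^1(C,\OO_C(-2L))=0$ for any irreducible curve $C\subset Y_x$. This contradicts $\chi(\OO_C(-2L))\le1-2\deg C<0$.
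\end{proof}

\subsection{Sharpness}\label{ss-ops}

Let $X$ be klt, and let $f=(f_0:\cdots:f_n)$ be given by generators of an ideal $I\subset m_x$ whose zero set has codimension at least two. There are two ways to produce a map on $X\times\A^1$ which is singular at $(x,0)$.

The \emph{trivial extension} is the composite of $f$ with the projection. It has the same $r$, $\delta$ and $\lambda$ as $f$.

The \emph{suspension} is $f'=(f_0:\cdots:f_n:z)$, where $z$ is the coordinate on $\A^1$. Its invariants are
$$
r'=r+1,\qquad\delta'=\delta,\qquad\lambda'=\lambda+1 .
$$
Indeed, a general hyperplane pullback $\{z=\sum a_if_i\}$ is isomorphic to $X$, and on it $f'$ is $f$ followed by a linear embedding. So the first two equalities follow from \ref{ss-graph}. For the third, let $W$ be a log resolution of $X$ and $I$. On $W\times\A^1$ the ideal $I+(z)$ is locally monomial. Hence $\lambda'$ is the minimum of
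$$
\frac{a(v)+c}{\min\{v(I),c\}},
$$
where $c>0$ is the weight of $z$, and $v$ is a monomial valuation on $W$ of log discrepancy $a(v)$. This minimum is $\lambda+1$.

Both operations preserve $\delta(\lambda-r+1)$. Suspension preserves $d-r$, and trivial extension increases it by one.

We will also use the standard description of a monomial map $(\chi^{u_0}:\cdots:\chi^{u_n})$ on an affine toric variety $X_\sigma$ with fixed point $x$. Its normalised graph is given by subdividing $\sigma$ into the domains of linearity of $\min_iu_i$. The orbits in $Y_x$ correspond to the cones which meet the interior of $\sigma$. The dimension of such an orbit is that of the affine span of those $u_i$ which are minimal on the relative interior of its cone.

\begin{exa}[Equality in (1) and (3)]\label{e-diag}
The normalised graph of $(y^\delta:z^\delta)$ on $\A^2$ is the blowup of the origin. This map has $r=1$, degree $\delta$ and threshold $2/\delta$. By \ref{ss-ops}, for any $d\ge r+1$ the map
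$$
f=(x_1:\cdots:x_{r-1}:y^\delta:z^\delta)
$$
on $\A^d$ has fibre dimension $r$, degree $\delta$ and threshold $r-1+2/\delta$.

Now let $r=d-1$ and $t=d-2+(2-\epsilon)/\delta$. Consider a toric divisor over $\A^d$ with weights $(a_1,\dots,a_{d-2},b,c)$. Its coefficient in $E_f$ is $e=\min\{a_i,\delta b,\delta c\}$, and its generalised log discrepancy is $\sum a_i+b+c-te$. If $e=0$, this is at least $1$. If $e>0$, it is at least
$$
b+c-(2-\epsilon)\min\{b,c\}\ge\epsilon .
$$
Using a toric log resolution we get $\lambda^\epsilon\ge t$, so equality holds in (3).
\end{exa}

\begin{exa}[Equality in (2)]\label{e-polygon}
Let $\delta\ge3$. By \ref{ss-ops} it is enough to treat $d=3$ and $r=1$.

Take the polygon of an ample divisor on a smooth projective toric surface with $\delta$ fixed points, and let $P\subset\R^2$ be three times this polygon. Denote its vertices by $v_1,\dots,v_\delta$. Let $X$ be the toric threefold of the cone over $P\times\{1\}$, with fixed point $x$. It is Gorenstein and canonical. Characters correspond to integral affine functions on $\R^2$, and the regular ones are those which are non-negative on $P$. The log discrepancy function is the constant $u_0=1$.

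Let $a_i,b_i$ be the integral affine coordinates centred at $v_i$ for which the two edges at $v_i$ lie along the positive axes. Put $u_i=a_i+b_i$ and
$$
f=(\chi^{u_0}:\chi^{u_1}:\cdots:\chi^{u_\delta}).
$$
The set $P_i=P\cap\{u_i\le1\}$ is the unit triangle at $v_i$. For $j\ne i$ we have $u_i(v_j)\ge3$, and the edges of $P$ have lattice length at least $3$. So $u_i\ge2$ on $P_j$. Therefore the triangles are disjoint, and $\min_{0\le j\le\delta}u_j$ equals $u_i$ on $P_i$ and $u_0$ on the rest of $P$. This minimum vanishes at each vertex, so the base ideal has no divisorial zeros. Its largest value on $P$ is $1$, so $\lambda_x(f)=1$.

The components of $Y_x$ are the curves $C_i$ corresponding to the segments $P\cap\{u_i=1\}$. The chart of $Y$ attached to the $i$th segment is
$$
\Spec k[\chi^{a_i},\chi^{b_i},\chi^{\pm(u_i-u_0)}].
$$
On it, $C_i$ is cut out by $\chi^{a_i}$ and $\chi^{b_i}$, which belong to $m_x$. Thus $Y_x$ is generically reduced along $C_i$. The restriction $q|_{C_i}$ is given by the coordinate $\chi^{u_i-u_0}$, so $\deg C_i=1$. Hence $r=1$ and $\delta_x(f)=\delta$.
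\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Rational curves on normalised graph fibres}

The results of this section apply to every positive threshold and to every component of the fibre, including components of non-maximal dimension.

\subsection{The degree bound}

Components of $Y_x$ are given their reduced structure.

\begin{thm}\label{t-curves}
In the setting of Theorem \ref{t-main}, assume that $\lambda>0$, which is automatic if $(X,B)$ is klt. Let $F$ be an irreducible component of $Y_x$.
\begin{enumerate}
\item Every closed point of $F$ lies on a rational curve $C\subset F$ with
$$
\lambda\deg C\le\dim F+1 .
$$
\item We have $(\lambda-\dim F+1)\deg F\le2$.
\end{enumerate}
\end{thm}

We first prove a version of (1) for admissible numbers. The idea is to run an MMP from a resolution, and to examine the first step which destroys the morphism to $Y$ over the generic point of $F$.

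\begin{prop}\label{p-curves}
Let $X$ be normal, let $f$ be singular at $x$, and let $t>0$ be admissible for $f$ at $x$. Then every closed point of an irreducible component $F$ of $Y_x$ lies on a rational curve $C\subset F$ with $t\deg C\le\dim F+1$.
\end{prop}

\begin{proof}
Since $Y_x$ is connected, $\dim F>0$. Let $\eta$ be the generic point of $F$.

\smallskip
\emph{Step 1: the MMP.}
Take $W,\Delta$ as in Definition \ref{d-adm}. Write $\Delta=\Theta-E$ with $\Theta,E\ge0$ having no common component. Then $E$ is exceptional over $X$. Choose a general effective $D\sim_\Q tL_W$ such that $(W,\Theta+D)$ is dlt. We have
$$
K_W+\Theta+D\sim_\Q E/X .
$$
By \ref{ss-quoted}, a $(K_W+\Theta+D)$-MMP over $X$ ends with a model on which $K+\Theta+D\sim_\Q0/X$. From that model, a $(K+\Theta)$-MMP over $X$ also terminates.

Together the two programs give a sequence
$$
W=W_0\bir W_1\bir\cdots\bir W_l
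$$
of divisorial contractions and flips. Let $c_i\colon W_i\to V_i$ be the extremal contraction of the $i$th step, with ray $R_i$. Let $\Theta_i$ and $L_i$ be the pushdowns of $\Theta$ and $L_W$. Each $(W_i,\Theta_i)$ is $\Q$-factorial dlt, and
\begin{equation}\label{eq-ray}
(K_{W_i}+\Theta_i+tL_i)\cdot R_i\le0 .
\end{equation}
On the last model, $-tL_l\equiv K_{W_l}+\Theta_l$ is nef over $X$.

\smallskip
\emph{Step 2: good models.}
Call $W_i$ \emph{good} if there are open sets $U\subset W_i$ and $Y^\circ\subset Y$, with $\eta\in Y^\circ$, such that $W_i\bir Y$ restricts to a proper morphism $g\colon U\to Y^\circ$. The model $W_0$ is good.

Suppose that $W_i$ is good. Since $W_i\bir W$ contracts no divisor, the pushdown of a general member of $L_W$ is an effective divisor whose restriction to $U$ is the Cartier divisor $g^*q^*H$. Let $C\subset W_i$ be an irreducible curve which is contracted over $X$ and meets $U$. There are two possibilities.
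\begin{enumerate}
\item[(i)] $g(C\cap U)$ is a point. Then $C\cap U$ is proper, so $C\subset U$ and $L_i\cdot C=0$.
\item[(ii)] The closure $C'$ of $g(C\cap U)$ in $Y$ is a curve. Then
$$
0<\deg C'\le L_i\cdot C .
$$
Indeed, $q^*H$ meets $C'$ in $\deg C'$ distinct points of $g(C\cap U)$. Each contributes at least $1$ to $L_i\cdot C$, and the contributions from $C\setminus U$ are non-negative.
\end{enumerate}
Since $g$ is surjective and $\dim F>0$, the fibre of $W_i$ over $x$ contains a curve of type (ii). As $-L_l$ is nef over $X$, the model $W_l$ is not good.

\smallskip
\emph{Step 3: the critical step.}
Choose $i$ such that $W_i$ is good and $W_{i+1}$ is not. Write $c=c_i$.

We claim that $L_i\cdot R_i>0$. Otherwise every curve which is contracted by $c$ and meets $U$ is of type (i). The fibres of $c$ are connected, so each fibre meeting $U$ lies in $U$ and is contracted by $g$. Hence $U=c^{-1}V^\circ$ for an open set $V^\circ\subset V_i$, and $g$ factors through a proper morphism $V^\circ\to Y^\circ$. But $W_{i+1}$ is projective over $V_i$, so it is good, a contradiction.

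It follows that every curve which is contracted by $c$ and meets $U$ is of type (ii). It also follows from \eqref{eq-ray} that $-(K_{W_i}+\Theta_i)$ is ample over $V_i$.

The closed subset $g(\Exc(c)\cap U)$ of $Y^\circ$ contains $\eta$. If not, we could remove it from $Y^\circ$. Then $W_i\bir W_{i+1}$ would be an open immersion on $U$, and $W_{i+1}$ would be good.

\smallskip
\emph{Step 4: the curves.}
Let $y\in F\cap Y^\circ$ be a closed point lying on no other component of $Y_x$. By Step 3 there is a closed point $w\in\Exc(c)\cap U$ over $y$. Let $G$ be an irreducible component of $c^{-1}(c(w))$ containing $w$. It has positive dimension and lies over $x$.

The set $g(G\cap U)$ is an irreducible subset of $Y_x$ containing $y$, so it lies in $F$. Moreover $g$ contracts no curve of $G\cap U$. Therefore $\dim G\le\dim F$.

By the length estimate in \ref{ss-quoted}, there is a rational curve $C\subset G$ through $w$ with $-(K_{W_i}+\Theta_i)\cdot C\le\dim G+1$. It is of type (ii), so it gives a rational curve $C'\subset F$ through $y$. By \eqref{eq-ray},
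$$
t\deg C'\le tL_i\cdot C\le-(K_{W_i}+\Theta_i)\cdot C\le\dim F+1 .
$$
Such points $y$ are dense in $F$, so the same bound holds at every point of $F$ by specialisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-curves}]
Put $\rho=\dim F$. Choose a rational $t<\lambda$ so close to $\lambda$ that $\lfloor(\rho+1)/t\rfloor=\lfloor(\rho+1)/\lambda\rfloor$. Since degrees are integers, (1) follows from Lemma \ref{l-adm} and Proposition \ref{p-curves}.

For (2) we may assume that $\lambda>\rho-1$. Pick a rational $t$ with $\rho-1<t<\lambda$. If $\rho\ge2$ and $T=q^*H$ is general, then $F\cap T$ is integral by Bertini's theorem, because $q|_F$ is finite. It has the same degree as $F$. It lies in no other component of $Y_x$, so it is a component of $T_x$.

Applying Proposition \ref{p-adj} $\rho-1$ times, we thus obtain a map for which $t-\rho+1$ is admissible, and whose fibre has a one-dimensional component of degree $\deg F$. Proposition \ref{p-curves} gives $(t-\rho+1)\deg F\le2$. Now let $t$ tend to $\lambda$.
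\end{proof}

\begin{exa}[Sharpness]
Let $1\le\rho\le d-1$, and let $f$ be the map on $\A^d$ given by all monomials of degree $m$ in the first $\rho+1$ coordinates. The fibre over the origin is $\PP^\rho$, polarised by $\OO(m)$, and $\lambda=(\rho+1)/m$. Every curve in the fibre has degree at least $m$, so (1) is sharp, even for arbitrarily small thresholds. Equality holds in (2) for the maps of Example \ref{e-diag}, whose fibres are irreducible and generically reduced.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Maps on smooth varieties}

By Example \ref{e-polygon}, the number $\delta(\lambda-r+1)$ is unbounded on canonical varieties as soon as $r\le d-2$. On smooth varieties it stays bounded for exactly one more value of $r$.

\begin{thm}\label{t-smooth}
Fix $1\le r\le d-1$. Let $c(d,r)$ be the supremum of
$$
\delta_x(f)\,(\lambda_x(f)-r+1)
$$
over all rational maps $f$ from smooth varieties of dimension $d$ to projective spaces, and all closed points $x$ with $\dim Y_x=r$. Then
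$$
c(d,r)=
\begin{cases}
2 & \text{if } r=d-1,\\
3 & \text{if } r=d-2=1,\\
4 & \text{if } r=d-2\ge2,\\
+\infty & \text{if } r\le d-3,
\end{cases}
$$
and the finite values are attained.
\end{thm}

We need two classical facts. By a theorem of Reid, a general hyperplane section through a point of a Gorenstein canonical threefold is smooth, Du Val or minimally elliptic there \cite[Lemma 5.30]{KM}. Next, consider a minimally elliptic singularity of multiplicity $e\ge3$, with fundamental cycle $N_0$ on its minimal resolution. Then $\chi(\OO_{N_0})=0$, the maximal ideal generates $\OO(-N_0)$, and the singularity is a complete intersection only if $e\le4$ \cite[Theorem 3.13]{Laufer}.

\begin{proof}
The case $r=d-1$ is contained in Theorem \ref{t-main}. The lower bounds in the other cases follow from Examples \ref{e-34} and \ref{e-unbounded} below, together with \ref{ss-ops}. It remains to prove the upper bounds for $r=d-2$.

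\smallskip
\emph{Step 1: reduction to a threefold.}
We may assume that $\lambda=\lambda_x(f)>d-3$. Pick a rational $t$ with $d-3<t<\lambda$, and put $s=t-d+3$. Since $X$ is klt, $t$ is $\epsilon$-admissible for some $\epsilon>0$. Applying Proposition \ref{p-adj} $d-3$ times gives normal varieties
$$
X=X_0\supset X_1\supset\cdots\supset X_{d-3}=V .
$$
The fibre of $f|_V$ over $x$ has dimension one and degree $\delta=\delta_x(f)$, and $s$ is $\epsilon$-admissible for $f|_V$.

Blowing up a component of $Z$ through $x$ shows that its codimension in $X$ is at least $\lambda$. So $\dim Z\le2$ near $x$. Outside $Z$, the divisor $X_j\subset X_{j-1}$ is cut out by a general element of the base ideal of $f$. Since $\dim X_j\ge3>\dim Z$ and $X_{j-1}$ is normal, the same holds everywhere. Thus $V$ is a complete intersection.

Let $\phi\colon W\to V$ and $\Delta$ be as in Definition \ref{d-adm} for $f|_V$ and $s$. For a general effective $G\sim_\Q sL_W$ with small coefficients, the pair $(V,\phi_*(\Delta+G))$ is klt. As $K_V$ is Cartier, $V$ is canonical. Passing to a higher resolution, we may assume that $m_x\OO_W=\OO_W(-N)$. The coefficients of $\Delta$ remain less than one.

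\smallskip
\emph{Step 2: comparison with a multiplicity.}
Let $S\subset V$ be a general hyperplane pullback, and let $\widetilde\OO$ be the normalisation of $\OO_{S,x}$. A normal surface is Cohen--Macaulay. So if $Q\subset m_x$ is a parameter ideal of $\OO_{S,x}$ which is a reduction of $m_x$, then \ref{ss-graph}(c) gives
$$
\delta=\dim_k\widetilde\OO/m_x\widetilde\OO\le\dim_k\widetilde\OO/Q\widetilde\OO=\mu_xS ,
$$
where $\mu_x$ denotes multiplicity. A general member of $L_W$ is a resolution of $S$, so $\mu_xS=-N^2\cdot L_W$ by \cite{Ramanujam}.

\smallskip
\emph{Step 3: a hyperplane section through $x$.}
Let $V'\subset V$ be the divisor of a general element of $m_x$, and write $\phi^*V'=N+P$. Then $P$ is a general member of a free system, and $P\to V'$ is a resolution. Denote restrictions to $P$ by a subscript. We have $m_x\OO_P=\OO_P(-N_P)$, and $e:=\mu_xV'=-N_P^2$. Since $P\sim-N$,
$$
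K_P+\Delta_P+N_P+sL_P\equiv0/V'
\qquad\text{and}\qquad
L_P\cdot N_P=-N^2\cdot L_W\ge\delta .
$$
The components of $\Delta$ with negative coefficient map to curves or points of $V$, and these meet $V'$ in finite sets. So the pushdown of $\Delta_P$ to $V'$ is effective. By Lemma \ref{l-surf},
$$
s\delta\le-(K_P+\Delta_P)\cdot N_P+e\le2\chi(\OO_{N_P})+e\le2+e .
$$

If $d=3$, then $e=1$ and $s\delta\le3$. In general, if $e\le2$, then $s\delta\le4$. If $e\ge3$, then $x\in V'$ is a minimally elliptic complete intersection, so $e\le4$. In this case $N_P$ is the pullback of the fundamental cycle, so $\chi(\OO_{N_P})=0$ and again $s\delta\le4$. Letting $t$ tend to $\lambda$ completes the proof.
\end{proof}

\subsection{Examples}

In the following examples the invariants are taken at the origin $o$.

\begin{exa}[The constants $3$ and $4$]\label{e-34}
On $\A^3$ consider
$$
f=(x_1x_2x_3:x_1^2x_2^2:x_2^2x_3^2:x_3^2x_1^2).
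$$
If $x_1^2x_2^2$ has minimal weight for positive weights $(a_1,a_2,a_3)$, then $a_3\ge a_1+a_2$. So at most one of the last three monomials is minimal, and $r\le1$. The weight $(1,1,2)$ and its permutations give three curves in the fibre. Hence $r=1$ and $\delta\ge3$. Also $\lambda\ge\lct(x_1x_2x_3)=1$, so $\delta\lambda\ge3$.

On $\A^4$ consider
$$
f=(x_1x_2:x_3x_4:x_1^2x_3^2:x_1^2x_4^2:x_2^2x_3^2:x_2^2x_4^2).
$$
If $x_1^2x_3^2$ is minimal for positive weights, then $a_2>a_1$ and $a_4>a_3$. So at most one of the last four monomials is minimal, and $r\le2$. The weight $(1,3,1,3)$ and its images under the transpositions $x_1\leftrightarrow x_2$ and $x_3\leftrightarrow x_4$ give four surfaces in the fibre. Hence $r=2$ and $\delta\ge4$. Also $\lambda\ge\lct(x_1x_2,x_3x_4)=2$, so $\delta(\lambda-1)\ge4$.
\end{exa}

\begin{exa}[Pencils on $\A^4$ with $\lambda\ge1/3$ and unbounded degree]\label{e-unbounded}
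Step 2 above used that normal surfaces are Cohen--Macaulay. We exploit the failure of this for threefolds, using Miranda's construction of triple covers \cite{Miranda}.

Fix $m\ge1$, and let $\mathcal E$ be the cokernel of a general map $\OO_{\PP^2}(-1)^m\to\OO_{\PP^2}^{m+2}$. It is a vector bundle of rank two with $h^0(\mathcal E(-1))=0$ and $h^0(\mathcal E)=m+2$. For $a\gg0$, a general section of $(\operatorname{Sym}^3\mathcal E)(a)$ vanishes nowhere. It defines a smooth irreducible surface $G\subset\PP(\mathcal E)$ for which $\pi\colon G\to\PP^2$ is finite of degree three. The trace-zero part of $\pi_*\OO_G$ is a twist of $\mathcal E^\vee$, so $\pi_*\OO_G\simeq\OO\oplus\mathcal E(b)$ for some $b$.

The ring
$$
A=\bigoplus_{j\ge0}H^0(G,\pi^*\OO(j))
$$
is a normal domain, finite of rank three over $R=k[x_1,x_2,x_3]$. As an $R$-module it is the sum of $R$ and a graded module whose lowest piece has dimension $m+2$. Hence
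$$
\dim_kA/(x_1,x_2,x_3)A\ge m+3 .
$$
Pick $\theta\in x_1A\setminus R$. Its minimal polynomial $g\in R[x_4]$ is a monic cubic, and $\Spec A$ is the normalisation of $\{g=0\}\subset\A^4$. Since $\theta\in x_1A$, the fibre of the normalisation over $o$ has length at least $m+3$. In particular $g$ is singular at $o$.

Put $g'=\partial g/\partial x_4$ and consider the pencil
$$
f=(g:x_1g'^2).
$$
The two entries are coprime and vanish at $o$, so $r=1$. As $g$ has order at most three at $o$, we have $\lambda\ge\lct_o(g)\ge1/3$.

By Taylor's formula, $g(x_1,x_2,x_3,x_4+g'y)=g+g'^2(y+y^2h)$ for a polynomial $h$ in the $x_i$ and $y$. For any $\alpha\in k$, Hensel's lemma gives a power series $y$, vanishing at $o$, with $y+y^2h=\alpha x_1$. Since $g'y$ has order at least two, $x_4\mapsto x_4+g'y$ is a formal change of coordinates, and it takes $g$ to $g+\alpha x_1g'^2$. (This is a special case of Tougeron's implicit function theorem.) So a general member of the pencil is formally isomorphic to $\{g=0\}$ at $o$. Normalisation commutes with completion, and \ref{ss-graph}(c) gives $\delta\ge m+3$.
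\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Linear type maps}

Birkar asks in \cite[\S11]{Birkar-maps} for numerical criteria recognising mild map singularities in higher dimension, and for bounds on relative very ampleness. Adjunction gives both when the threshold is large.

\begin{thm}\label{t-linear}
In the setting of Theorem \ref{t-main}, assume that $\lambda>r-1$. Then, after shrinking $X$, there is a closed embedding
$$
Y\hookrightarrow X\times\PP^{r+\delta-1}
$$
over $X$ under which $\OO(1)$ restricts to $\OO_Y(L)$. In particular, $f$ is linear type at $x$ if and only if $\delta=1$. If $\lambda>r$, then $f$ is linear type at $x$.
\end{thm}

\begin{proof}
Let $s_0,s_1,\dots,s_r$ be the pullbacks to $Y$ of general linear forms, and let $Y_j=\{s_1=\cdots=s_j=0\}$. Base change to $\Spec\OO_{X,x}$.

The number $r-1$ is admissible. So by Proposition \ref{p-adj}, for $j\le r-1$ the scheme $Y_j$ is the normalised graph of the restriction of $f$ to a normal subvariety, and this restriction has an admissible number. Hence, for $j\le r-1$, the map $\OO_{X,x}\to H^0(\OO_{Y_j})$ is surjective, and $H^1(\OO_{Y_j})=0$ by Lemma \ref{l-van}. The scheme $Y_r$ is finite over the base, its closed fibre has length $\delta$, and $s_0$ vanishes nowhere on it.

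For $j\le r-1$ consider the exact sequences
$$
0\to\OO_{Y_j}((m-1)L)\xrightarrow{\ s_{j+1}\ }\OO_{Y_j}(mL)\to\OO_{Y_{j+1}}(mL)\to0 .
$$
Since $Y_r$ is affine, descending induction on $j$ and ascending induction on $m$ give $H^1(Y_j,mL)=0$ for all $j$ and all $m\ge0$. Put $R_m=H^0(Y,mL)$. It follows that $R_m\to H^0(Y_j,mL)$ is surjective for $m\ge1$ and all $j$, as well as for $m=0$ and $j\le r-1$. Therefore, for $m\ge1$,
$$
R_m\big/(s_1R_{m-1}+\cdots+s_rR_{m-1})\simeq H^0(Y_r,mL)=H^0(\OO_{Y_r})\,s_0^m .
$$
Thus $R_m=s_0^{m-1}R_1+\sum_{j\ge1}s_jR_{m-1}$, and $\bigoplus R_m$ is generated in degree one.

By Nakayama's lemma, $H^0(\OO_{Y_r})$ is generated by $\delta$ elements over $\OO_{X,x}$. So $R_1$ is generated by $r+\delta$ elements. Since $L$ is ample over $X$, these elements define the required embedding, and it extends over a neighbourhood of $x$.

If $\delta=1$, then $Y_x$ is an $r$-dimensional closed subscheme of $\PP^r$, so it equals $\PP^r$ and $f$ is linear type. The converse is clear. The last assertion follows from \eqref{eq-deg-one}.
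\end{proof}

\subsection{Examples}

The maps of Example \ref{e-diag} with $\delta=2$ have $\lambda=r$ and are not linear type. The next two examples show that the hypothesis $\lambda>r-1$ cannot be weakened to $\lambda\ge r-1$.

\begin{exa}[Degree one but not linear type]
On $\A^3$ consider
$$
f=(x_1^2:x_1x_3:x_2x_3^2:x_3^3).
$$
The base ideal contains $x_1x_3$ and has order two along the $x_2$-axis, so $\lambda=1$.

For positive weights with $a_1\le a_3$, only the first two monomials can be minimal. If $a_1>a_3$, only the last three can be minimal, and all three are minimal exactly on the ray through $(2,1,1)$. The maximal ideal has order one along the corresponding divisor. On this divisor $q$ is given by $(0:x_1/x_3^2:x_2/x_3:1)$, which is birational onto a plane. So $r=2$ and $\delta=1$.

However, the wall $a_1=a_3$ gives a curve in the fibre on which the first coordinate is not identically zero. Thus the fibre is reducible, and $f$ is not linear type.
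\end{exa}

\begin{exa}[Failure of very ampleness]
Let $X=\{w^2=g(x_1,x_2,x_3)\}\subset\A^4$, where $g$ defines a smooth plane quartic, and let $f=(x_1:x_2:x_3)$. Then $X$ is the anticanonical cone over a del Pezzo surface $G$ of degree two, and $Y$ is the total space of $K_G$. The zero section has log discrepancy one, and the base ideal has order one along it. So $r=2$ and $\lambda=1$, while $L|_G=-K_G$ is not very ample.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Questions and future directions}

Theorem \ref{t-main} gives the largest threshold for each $(d,r,\delta)$ among lc, klt or canonical varieties. Among smooth varieties it does so when $r=d-1$ or $\delta\le2$. In the remaining smooth cases, Theorem \ref{t-smooth} determines only the supremum of $\delta(\lambda-r+1)$.

\begin{quest}
For $r\le d-2$ and $\delta\ge3$, what is the largest threshold of a map on a smooth variety with these invariants? For $r\le d-3$, which lower bounds on $\lambda-r+1$ force $\delta$ to be bounded?
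\end{quest}

By Example \ref{e-unbounded}, such a lower bound must exceed $1/3$.

We have not classified the maps which give equality in Theorem \ref{t-main}. Also, our adjunction relies on a vanishing theorem, so the proof does not apply in positive characteristic.

\begin{quest}
Does $\delta(\lambda-d+2)\le2$ hold at isolated points of indeterminacy on strongly $F$-regular $\Q$-factorial varieties?
\end{quest}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
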